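# Critical Exponents of the Vulcanization Transition Beyond Those of Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vulcanization transition is known to share the exponents $\eta$, $\nu$ and $\beta$ with percolation, to all orders in $\varepsilon=6-d$. It is shown here that its fixed point carries infinitely many further exponents, which govern the frozen tensions and orientations of the links in the gel. They are obtained in closed form to order $\varepsilon$. The leading one, that of the mean-square residual tension, is computed to order $\varepsilon^2$ and equals $t-5\varepsilon^2/441$, where $t$ is the conductivity exponent. An exact inequality confirms the sign of the difference. The flow equations are also derived to two loops for gels measured under conditions other than those of their preparation. The percolative fixed point is stable, but its leading correction-to-scaling exponent, $4\varepsilon/7-430\varepsilon^2/1029$, is smaller than that of percolation.

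## I. INTRODUCTION

A liquid becomes an amorphous solid once enough permanent random links join its constituents. Peng and Goldbart [1] applied the renormalization group (RG) to a replica field theory of this transition. They found that $\eta$, $\nu$ and $\beta$ take their percolation values to first order in $\varepsilon=6-d$. Janssen and Stenull [2], and Peng, Goldbart and McKane [3], extended the equality to all orders, and Ref. [2] concluded that percolation exponents control every scaling property of the transition. Xing, Mukhopadhyay and Goldbart [4] then allowed the preparation and measurement conditions to differ. At one loop they found that the shear modulus has the exponent $d\nu$ in an incompressible melt, and the conductivity exponent $t$ in a phantom network.

The all-orders arguments concern the two- and three-point vertex functions. They leave open the scaling of composite operators that compare different replicas. Such operators measure thermal averages in a fixed network, which percolation does not possess. The simplest are the frozen orientational moments of the links, whose analogues in atomic networks have been studied in mean-field theory [5]. The rank-two moment is the residual dipolar coupling used to follow gelation by nuclear magnetic resonance (NMR) [6].

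We obtain three results.

(i) A product of frozen moments of ranks $\ell_1,\dots,\ell_m$, with $m\ge2$ and $J=\sum_\alpha\ell_\alpha$, vanishes at the transition with the exponent

$$
\beta_{\ell_1\dots\ell_m}=2+\frac J2+\frac{\varepsilon}{7}\left[\frac{5J}{12}-1-\frac{2}{(J+1)(J+2)}-\sum_{\alpha=1}^m\frac{\ell_\alpha(\ell_\alpha+3)}{(\ell_\alpha+1)(\ell_\alpha+2)}\right]+O(\varepsilon^2).\tag{1.1}
$$

If any rank exceeds one, this differs from the corresponding resistor-network exponent already at order $\varepsilon$.

(ii) For the mean-square residual tension the difference appears at the next order:

$$
\beta_{11}=t-\frac{5}{441}\varepsilon^2+O(\varepsilon^3)=3-\frac{5}{21}\varepsilon-\frac{221}{37044}\varepsilon^2+O(\varepsilon^3).\tag{1.2}
$$

(iii) The two-ensemble flow of Ref. [4] is carried to two loops. A mismatch between the ensembles decays with the exponent

$$
\omega'=\frac47\varepsilon-\frac{430}{1029}\varepsilon^2+O(\varepsilon^3).\tag{1.3}
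$$

To our knowledge only the first term of Eq. (1.3), which follows from Ref. [4], and the mean-field limits were known. These are results of renormalized perturbation theory, on the same footing as Refs. [1–4]. The inequality of Sec. III B is exact.

In Sec. II we define the order parameters and the model. In Sec. III we give the mean-field exponents and the exact bound. In Sec. IV we carry out the RG analysis, and in Sec. V we discuss the results. The Appendix contains the two-loop diagrams.

## II. MODELING THE VULCANIZATION TRANSITION

### A. Order parameters for frozen link orientations

Consider repelling particles in a periodic box of volume $V$, joined by $M$ permanent harmonic links with vectors $\mathbf r_j$. Write $\langle\cdots\rangle$ for the thermal average in a given network, and $[\cdots]$ for the Deam–Edwards average over networks [7].

Let $Y_1,\dots,Y_m$ be homogeneous harmonic polynomials of degrees $\ell_\alpha\ge1$, with $m\ge2$ and $J$ even. Define

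$$
q_P=\Big[\frac1M\sum_{j=1}^M\prod_{\alpha=1}^m\langle Y_\alpha(\mathbf r_j)\rangle\Big],\qquad P(\hat k)=\prod_{\alpha=1}^mY_\alpha(\mathbf k^\alpha),\tag{2.1}
$$

where $\hat k=(\mathbf k^0,\dots,\mathbf k^n)$ is the replicated wavevector. By isotropy, $q_P=0$ in the liquid. Contracting two vectors gives $q_{11}=[\langle\mathbf r\rangle^2]$, the mean-square residual tension in units of the spring constant. Contracting two traceless tensors gives $q_{22}$, which is proportional to the mean-square residual dipolar coupling.

### B. Minimal model with two ensembles

Replica $0$ describes the preparation state, and replicas $1,\dots,n$ describe the measurement state, with $n\to0$. The minimal model is [1,4]

$$
\mathcal H=\int d\hat x\left\{\frac\tau2\Omega^2+\frac12\sum_{\alpha=0}^nK_\alpha(\nabla_\alpha\Omega)^2-\frac g6\Omega^3\right\},\qquad K_0=1,\quad K_{\alpha\ge1}=K.\tag{2.2}
$$

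Our sign convention is that $\tau>0$ in the liquid. The repulsion confines $\Omega(\hat k)$ to the higher-replica sector (HRS), in which at least two of the $\mathbf k^\alpha$ are nonzero.

Coordinates are chosen so that all replicas have the same volume. Then $K$ is the ratio of the squared link lengths in the two states, divided by the square of the linear swelling ratio. References [1–3] treat $K=1$.

### C. Operators representing the order parameters

The Deam–Edwards average assigns to each link the replicated weight $\prod_\alpha\Delta(\mathbf r^\alpha)$, with $\Delta$ Gaussian. Multiplying this weight by $1+\lambda\prod_{\alpha=1}^mY_\alpha(\mathbf r^\alpha)$ makes $\lambda$ a source for $q_P$. For harmonic $Y$, the Fourier transform of $Y\Delta$ is proportional to $Y(\mathbf k)\tilde\Delta(\mathbf k)$. At long wavelengths the source therefore couples to

$$
\mathcal O_P=\frac12\sum_{\hat k\in{\rm HRS}}P(\hat k)\,|\Omega(\hat k)|^2 .\tag{2.3}
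$$

The model is invariant under independent rotations of the replicas. Any local operator that transforms like $P$ must contain at least $J$ derivatives. Terms linear in $\Omega$ are total derivatives, and terms with more fields or more derivatives have a higher dimension. Up to total derivatives, $\mathcal O_P$ is thus the unique leading operator with its symmetry. It does not mix under renormalization, and it fixes the scaling of $q_P$.

## III. MEAN-FIELD THEORY AND AN EXACT BOUND

### A. Mean-field exponents

For $K=1$ and $\tau<0$, the saddle point is [8]

$$
\bar\Omega(\hat k)\propto|\tau|\;\delta_{\sum_\alpha\mathbf k^\alpha,\mathbf 0}\int d\theta\,\pi(\theta)\,\exp\!\big(-\hat k^2/2\theta|\tau|\big).\tag{3.1}
$$

Inserting this into Eq. (2.3) gives a mixture of Gaussian averages of $P$. Their covariance between replicas $\alpha$ and $\alpha'$ is proportional to $|\tau|(\delta_{\alpha\alpha'}-1)$ at $n=0$. As each $Y_\alpha$ is harmonic, only the common part of the covariance contributes, and

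$$
q_P\propto|\tau|^{2+J/2}\int d^dr\,\exp(-r^2/2)\prod_\alpha Y_\alpha(\mathbf r).\tag{3.2}
$$

We consider only those $P$ for which this integral is nonzero. They include the ones that define $q_{11}$ and $q_{22}$.

### B. Residual tension and conductivity

Each link joins a particle $i$ to a definite periodic image of a particle $i'$. Thus $\mathbf r_j=\mathbf c_{i'}-\mathbf c_i+\mathbf w_j$, where $\mathbf w_j$ is a fixed period of the box. The positions $\mathbf c_i$ are unwrapped and measured from one particle of each cluster.

Thermal averaging preserves this form. For each Cartesian component $a$, therefore,

$$
\sum_j\langle r_j^a\rangle^2\;\ge\;\min_{\{\varphi_i\}}\sum_j\big(\varphi_{i'}-\varphi_i+w_j^a\big)^2=V\sigma .\tag{3.3}
$$

The equality is Dirichlet's principle, and $\sigma$ is the conductivity of the network with a unit resistor on each link. The bound holds for every network and every interaction. It is saturated by phantom networks, in line with de Gennes' electrical analogy [9]. Since $\sigma\sim|\tau|^t$,

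$$
\beta_{11}\le t .\tag{3.4}
$$

## IV. THE TRANSITION BEYOND MEAN-FIELD THEORY

### A. Diagram rules and the replica limit

Put $e=\varepsilon/2$ and $h=d/2=3-e$. We use the decomposition of the propagator from Refs. [2,3], and read diagrams as resistor networks, as in Refs. [10,11].

The HRS condition multiplies each propagator by $1-\sum_\alpha\Pi_\alpha+n\delta_{\hat k,\hat0}$. Here $\Pi_\alpha$ forces the wavevector to vanish in all replicas other than $\alpha$. The last term drops out at $n=0$. Each line is then either *plain*, or has a *color* $\alpha$ and a factor $-1$.

The plain lines form the *skeleton* $A$, which must connect the external points when $\hat k$ is generic. Wavevectors of replica $\alpha$ flow in the graph $A_\alpha$, made of $A$ and the lines of color $\alpha$.

Give line $j$ a Schwinger parameter $s_j$, regarded as its resistance. In a two-point diagram, the loop integrals of replica $\alpha$ yield

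$$
(4\pi K_\alpha)^{-hL_\alpha}\,U_\alpha^{-h}\,\exp\!\big(-K_\alpha(\mathbf k^\alpha)^2R_\alpha\big).\tag{4.1}
$$

Here $L_\alpha$ is the number of loops of $A_\alpha$, $U_\alpha$ is the determinant of its loop-resistance matrix, and $R_\alpha$ is its resistance between the external points.

An $L$-loop diagram carries the volume factor $V^{\sum_\alpha(L_\alpha-L)}$. At $n=0$ this exponent equals $\sum_{\rm colors}(L_\alpha-L_A)-(L-L_A)$, which is never positive. Only colorings for which it vanishes survive the thermodynamic limit. Their weight is

$$
\mathcal W=u^{L_A}U_A^{-h}\prod_{{\rm colors}\ \alpha}u_\alpha^{\,L_\alpha-L_A}\,(U_\alpha/U_A)^{-h},\qquad u_0=u,\quad u_{\alpha\ge1}=v=uK^{-h}.\tag{4.2}
$$

Here $u=g^2\,\Gamma(1+e)(4\pi)^{-h}\kappa^{-2e}$, with $\kappa$ the RG scale. We set $\tau=\kappa^2=1$ and express $L$-loop integrals in units of $\Gamma(1+e)^L$.

We need two coefficients of the two-point vertex function, both normalized to unity at tree level. The first, $A_K$, multiplies $K(\mathbf k^1)^2$. The second, $A_P$, multiplies $P(\hat k)$ when $\mathcal O_P$ is inserted:

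$$
A_K=1+\sum\pm\int\! ds\,\exp\!\big(-\textstyle\sum_js_j\big)\,\mathcal W\,R_1,\tag{4.3a}
$$

$$
A_P=1+\sum\pm\int\! ds\,\exp\!\big(-\textstyle\sum_js_j\big)\,\mathcal W\,\sum_js_j\prod_{\alpha=1}^m(i_j^\alpha)^{\ell_\alpha}.\tag{4.3b}
$$

The outer sums run over one-particle-irreducible diagrams and their colorings, with symmetry factors. The quantity $i_j^\alpha$ is the current in line $j$ when a unit current is driven through $A_\alpha$. Equation (4.3b) holds because the mean wavevector in line $j$ is $i^\alpha_j\mathbf k^\alpha$, and the isotropic Gaussian fluctuations about this mean do not change a harmonic polynomial.

In the coefficients of $\tau$, $(\mathbf k^0)^2$ and $g$, no measurement replica is singled out. Any measurement color then brings a factor $n\to0$. These coefficients are therefore independent of $v$ to all orders, and are those of percolation [2,3].

In minimal subtraction, let $Z$ renormalize $(\nabla_0\Omega)^2$ and let $Z_u^{1/2}$ renormalize the cubic term. Write $\gamma_X=\kappa\partial_\kappa\ln Z_X$ and $\gamma=\kappa\partial_\kappa\ln Z$. The percolation results that we use are [12]

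$$
Z=1+\frac{u}{12e}+\dots,\qquad Z_u=1+\frac{2u}{e}+\dots,\qquad\gamma=-\frac u6+\frac{37}{216}u^2,\tag{4.4a}
$$

$$
W_u\equiv\kappa\partial_\kappa u=u\Big(-\varepsilon+\frac72u-\frac{671}{72}u^2\Big),\qquad u_*=\frac27\varepsilon+\frac{671}{3087}\varepsilon^2,\tag{4.4b}
$$

$$
\nu=\frac12+\frac{5}{84}\varepsilon+\frac{589}{37044}\varepsilon^2.\tag{4.4c}
$$

Let $Z_K$ and $Z_P$ renormalize $A_K$ and $A_P$. Define $\zeta=\kappa\partial_\kappa\ln K=\gamma-\gamma_K$ and $y_P=\gamma_P-\gamma$. The definition of $v$ then gives, exactly,

$$
W_v\equiv\kappa\partial_\kappa v=v\,\big(W_u/u-h\,\zeta(u,v)\big).\tag{4.5}
$$

Permutation symmetry of the replicas gives $\zeta(u,u)=0$.

### B. Expansion around six dimensions

#### 1. One-loop order

The diagram has two parallel lines and symmetry factor $1/2$. Put $s_1=xT$ and $s_2=(1-x)T$. The integral over $T$ gives $1/e$. At most one line can be colored, and the two choices contribute equally, so we let it be line 2.

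For $A_K$, the resistance is $x(1-x)T$ if replica 1 can use line 2, and $xT$ otherwise. The four cases contribute as follows:

- the plain diagram gives $u/12$;
- color 0 gives $-u/2$;
- color 1 gives $-v/6$;
- the other $n-1\to-1$ colors give $+v/2$.

Hence

$$
A_K=1+\frac1e\Big(-\frac{5u}{12}+\frac v3\Big).\tag{4.6}
$$

For $A_P$, the current in line 1 is $1-x$ in replicas that can use line 2, and $1$ in the rest. We need $f(\ell)=\int_0^1x(1-x)^\ell dx=1/[(\ell+1)(\ell+2)]$. The four cases are now:

- the plain diagram gives $uf(J)$;
- color 0 gives $-u/2$;
- each color $\alpha=1,\dots,m$ gives $-vf(\ell_\alpha)$;
- the other $n-m\to-m$ colors give $+mv/2$.

The sum is the residue of $A_P$ at $e=0$, and $\gamma_P$ is twice this residue. Therefore

$$
y_P=\Big(2f(J)-\frac56\Big)u+v\sum_{\alpha=1}^m\big(1-2f(\ell_\alpha)\big).\tag{4.7}
$$

As a check, take $v=0$, which removes the repulsion from the measurement state. The quantity $\nu(2+y_P)$ then equals $1+\varepsilon/[7(l+1)(2l+1)]$, with $l=J/2$. This is the known exponent $\psi_l$ of the $2l$-th moment of the currents in a random resistor network [11].

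#### 2. Flow equations at two loops

Two-loop colorings use at most two colors. We first sum over the colors in $A_K$.

*One color.* Let $R_A$ be the resistance of the skeleton, $R_G$ that of the whole diagram, and $\delta=R_A-R_G$. Color 0 gives $u^2R_A$. The measurement colors give $u^{L_A}v^{2-L_A}$ times $R_G+(n-1)R_A\to-\delta$.

*Two colors.* Here $L_A=0$, and the two colored sets $S$ and $S'$ each close one loop. Let $R_S$ be the resistance of $A\cup S$, and put $\delta_S=R_A-R_S$. Assignments that use color 0 give $-uv(\delta_S+\delta_{S'})$. Assignments of two measurement colors give $v^2$ times

$$
(n-1)(R_S+R_{S'})+(n-1)(n-2)R_A\;\to\;\delta_S+\delta_{S'}.
$$

The two-color terms thus sum to $v(v-u)X$, where $X$ is the integral of $\delta_S+\delta_{S'}$. They vanish both for resistor networks ($v=0$) and for the symmetric model ($v=u$), and so do not arise in the calculations for those cases.

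The Appendix gives the complete two-loop part of $A_K$:

$$
A_K^{(2)}=u^2\Big(\frac{65}{144e^2}+\frac{349}{864e}\Big)+uv\Big(-\frac{19}{72e^2}+\frac{1}{27e}\Big)-v^2\Big(\frac{1}{9e^2}+\frac{169}{432e}\Big).\tag{4.8}
$$

By Eq. (4.2), the counterterms enter the one-loop diagram through $u\to uZ_uZ^{-h}$ and $v\to vZ_uZ_K^{-h}$. We therefore require

$$
Z_K\Big[1+\frac{Z_u}{e}\Big(-\frac{5u}{12}Z^{-h}+\frac v3Z_K^{-h}\Big)\Big]+A_K^{(2)}
$$

to be finite. This yields

$$
Z_K=1+\frac{5u-4v}{12e}+\frac{65u^2-38uv-16v^2}{144e^2}-\frac{319u^2+152uv-434v^2}{864e}.\tag{4.9}
$$

We now form $\gamma_K=(W_u\partial_u+W_v\partial_v)\ln Z_K$, keeping $h=3-e$ in Eq. (4.5). The poles cancel separately in $u^2$, $uv$ and $v^2$, which verifies renormalizability at this order. What remains is

$$
\gamma_K=-\frac56u+\frac23v+\frac{319}{216}u^2+\frac{13}{27}uv-\frac{193}{108}v^2,
$$

and hence

$$
\zeta(u,v)=(u-v)\Big(\frac23-\frac{47}{36}u-\frac{193}{108}v\Big).\tag{4.10}
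$$

Two published two-loop results are recovered. At $v=u$ we have $\gamma_K=\gamma$, as in Eq. (4.4a). At $v=0$ we obtain the resistance exponent [10]

$$
\phi=\nu\big[2-\zeta(u_*,0)\big]=1+\frac{\varepsilon}{42}+\frac{4\varepsilon^2}{3087}.\tag{4.11}
$$

#### 3. The tension operator at two loops

For $P=\mathbf k^1\cdot\mathbf k^2$, the integrand of Eq. (4.3b) contains $\sum_js_ji^1_ji^2_j$. If one of the networks $A_1$, $A_2$ contains the other, this sum equals the resistance of the larger one. Indeed, $s_ji_j$ for the larger network is a potential difference, and the current in the smaller one is a unit flow.

For the one remaining case, define

$$
R_{SS'}=\sum_js_j\,i_j^Si_j^{S'},\qquad
\Xi=\sum_js_j(i_j^S-i_j^A)(i_j^{S'}-i_j^A)=R_{SS'}-R_S-R_{S'}+R_A.\tag{4.12}
$$

We repeat the color sums with two replicas singled out. Plain diagrams and those with only color 0 are as before. A single measurement color now gives $-2\delta$ in place of $-\delta$, with or without color 0. Two measurement colors give

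$$
2R_{SS'}+2(n-2)(R_S+R_{S'})+(n-2)(n-3)R_A\;\to\;2(\delta_S+\delta_{S'})+2\Xi .
$$

Write $A_w=A_K|_{v=0}$, and let $X'$ be the integral of $\Xi$. Through two loops we then have

$$
A_{11}=2A_K-A_w+2v^2X',\qquad X'=\frac{1}{18e^2}+\frac{5}{144e},\tag{4.13}
$$

where the value of $X'$ is taken from the Appendix. Since $A_K/A_w=1+v/3e+\dots$, it follows that

$$
\frac{A_{11}A_w}{A_K^2}=1+v^2\Big(2X'-\frac1{9e^2}\Big)=1+\frac{5v^2}{72e}.\tag{4.14}
$$

The double pole cancels, as multiplicative renormalization demands. Thus $Z_{11}Z_w/Z_K^2=1-5v^2/72e$, with $Z_w=Z_K|_{v=0}$, and

$$
y_{11}=\zeta(u,0)-2\zeta(u,v)+\frac5{18}v^2.\tag{4.15}
$$

#### 4. Fixed points

For $\varepsilon>0$, the perturbative fixed points with $u=0$ are unstable. The *phantom* fixed point $(u_*,0)$ is also unstable, because $\partial_vW_v=-h(2-\phi/\nu)<0$ there.

At the *melt* fixed point $(u_*,u_*)$ the stability matrix is triangular. One eigenvalue is the percolation value $\omega=\varepsilon-671\varepsilon^2/882$. The other is

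$$
\omega'=-h\,u_*\,\partial_v\zeta=h\,u_*\Big(\frac23-\frac{167}{54}u_*\Big)=\Big(3-\frac\varepsilon2\Big)\Big(\frac{4}{21}\varepsilon-\frac{332}{3087}\varepsilon^2\Big),\tag{4.16}
$$

which is Eq. (1.3). The melt fixed point is therefore stable, and

$$
\frac{\omega'}{\omega}=\frac47\Big(1+\frac{13}{441}\varepsilon+O(\varepsilon^2)\Big).\tag{4.17}
$$

### C. Scaling of the order parameters

At the melt fixed point $\zeta=0$, so that all replicas scale with the single length $\xi\sim|\tau|^{-\nu}$. The source $\lambda$ has the RG eigenvalue $2-J+y_P$. We differentiate the singular free-energy density with respect to $\lambda$. Symmetry forbids an analytic background, and so

$$
q_P\sim|\tau|^{\beta_P}\big(1+\text{const}\cdot|\tau|^{\nu\omega'}+\dots\big),\qquad\beta_P=\nu\,(d-2+J-y_P).\tag{4.18}
$$

The amplitude of the displayed correction vanishes when $K=1$. Inserting Eq. (4.7) at $u=v=2\varepsilon/7$ gives Eq. (1.1).

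Likewise, Eq. (4.15) gives

$$
y_{11}=2-\frac\phi\nu+\frac{10}{441}\varepsilon^2=\frac{4}{21}\varepsilon+\frac{565}{9261}\varepsilon^2.\tag{4.19}
$$

With $t=(d-2)\nu+\phi$, this is Eq. (1.2). The result obeys the exact bound (3.4), with equality at order $\varepsilon$ and strict inequality at order $\varepsilon^2$.

## V. CONCLUDING REMARKS: RELATION TO PERCOLATION AND RESISTOR NETWORKS

In a phantom network, $\langle Y(\mathbf r)\rangle=Y(\langle\mathbf r\rangle)$, and $\langle\mathbf r\rangle$ is an electrical current. The current through a correlation volume in a unit field is of order $\xi^{1-\phi/\nu}$. The phantom exponents are therefore $\beta_P^{\rm ph}=(d-J)\nu+J\phi-\psi_{J/2}$, and depend on $J$ alone. In the melt, Eq. (1.1) gives

$$
\beta_P-\beta_P^{\rm ph}=\frac\varepsilon7\sum_{\alpha=1}^m\Big(\frac{2\ell_\alpha}{3}-1+2f(\ell_\alpha)\Big)+O(\varepsilon^2).\tag{5.1}
$$

The summand vanishes for $\ell_\alpha=1$ and is positive for every higher rank. For the NMR order parameter $q_{22}$, the three natural predictions all differ at first order:

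| Theory | Exponent of $q_{22}$ |
|---|---|
| Naive scaling, $q_{22}\sim\xi^{-(d+2)}$ | $4-\varepsilon/42$ |
| Phantom (resistor) network | $4-31\varepsilon/105$ |
| Melt, Eq. (1.1) | $4-16\varepsilon/105$ |

The shift in Eq. (1.2) has a simple origin. In Table II, the rows whose skeleton is a single path contribute exactly $1/9e^2$ to $2X'$, and this cancels in Eq. (4.14). The shift thus comes entirely from skeletons with dangling branches. Such branches carry no electrical current, but in a melt they transmit excluded-volume forces to the backbone.

It also follows that residual tension and rigidity scale differently. In a phantom network, $q_{11}$ is proportional to the shear modulus. In a melt the modulus scales as $\xi^{-d}$ [4], so the ratio of $q_{11}$ to the modulus diverges as $\xi^{y_{11}}$.

None of this conflicts with Refs. [1–3], since the connectivity exponents remain those of percolation even when the two ensembles differ. Those exponents do not, however, exhaust the critical behavior of vulcanized matter.

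Setting $\varepsilon=3$ in the truncated series gives $\beta_{11}\approx t-0.1$, $\beta_{22}\approx3.5$ and $\omega'\approx0.6\,\omega$. These values are rough guides only. The exponents other than $\beta_{11}$ and $\omega'$ have been computed here only to first order.

## APPENDIX: EVALUATION OF THE TWO-LOOP DIAGRAMS

### 1. Diagrams and integrals

There are two diagrams, each with symmetry factor $1/2$. Call the external vertices $E,E'$ and the internal ones $F,F'$.

*Diagram (a)* has lines $1=EF$, $2=EF'$, $3=FE'$, $4=F'E'$ and $5=FF'$. Put $a=s_1+s_2$, $b=s_3+s_4$ and $c=s_5$. The measure is $ab\,da\,db\,dc$, with $s_2/a$ and $s_4/b$ uniform on $[0,1]$.

*Diagram (b)* has lines $1=EE'$, $2=EF$, $3=F'E'$, and lines $4$ and $5$ joining $F$ to $F'$. Put $a=s_4$, $b=s_5$ and $c=s_1+s_2+s_3$. The measure is $\frac12c^2\,da\,db\,dc$, with $(s_1,s_2,s_3)/c$ uniform on the simplex.

In both cases the loop determinant is $U=ab+bc+ca$. The full resistances are

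$$
R_G^{(a)}=s_2+s_4-\frac{s_2^2(b+c)+s_4^2(a+c)+2s_2s_4c}{U},\qquad R_G^{(b)}=s_1-\frac{s_1^2(a+b)}{U}.\tag{A1}
$$

After averaging at fixed $a,b,c$, each integrand is a sum of terms that have at most one divergent subdiagram. We use infrared rearrangement [13]. The factor $Z_K$ is unchanged if $\tau$ is removed from the lines of such a subdiagram and the mass counterterm is dropped. This is why no $Z_\tau$ appears in Sec. IV B. A term without a subdivergence has a simple pole that does not depend on where the mass is placed.

Let $(x,y,z)$ be a permutation of $(a,b,c)$, and put $d\mu=x^{p-1}y^{q-1}z^{r-1}dx\,dy\,dz$. Successive Euler integrals, with $B$ the beta function, give

$$
I_{pqr}=\int d\mu\,\frac{\exp(-z)}{U^{H}}=\frac{\Gamma(H-p)\,\Gamma(H-q)\,\Gamma(p+q-H)}{\Gamma(H)}\,\Gamma(2e),\tag{A2}
$$

$$
N_{pqr}=\int d\mu\,\frac{\exp(-y-z)}{(y+z)\,U^{h}}=B(p,h-p)\,B(p+q-h,\,p+r-h)\,\Gamma(2e),\tag{A3}
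$$

$$
T^{HH'}_{pqr}=\int d\mu\,\frac{\exp(-x)}{(x+z)^{H}(y+z)^{H'}}=B(q,H'-q)\,B(q+r-H',\,H+H'-q-r)\,\Gamma(2e).\tag{A4}
$$

Here $H,H'\in\{h,h+1\}$, and $p+q+r$ is such that each integral is logarithmic at $e=0$. We keep only pole parts.

### 2. Colorings with at most one color

The values needed are

$$
I_{123}=-I_{114}=\frac1{4e^2}+\frac1{8e},\qquad I_{222}=\frac1{4e},\qquad I_{332}=\frac1{12e},
$$

$$
I_{125}=-\frac1{6e^2}-\frac1{18e},\qquad N_{241}=\frac1{4e^2},\qquad N_{133}=\frac1{4e}.
$$

For diagram (b) we also use $c^4/(b+c)=c^3-c^2b+c^2b^2/(b+c)$ and

$$
\int da\,db\,dc\,\frac{abc^2\exp(-c)}{(a+b)\,U^{h}}=B(e,3-2e)\,B(2-e,2-e)\,\Gamma(2e)=\frac1{12e^2}+\frac1{72e}.
$$

**Table I.** Colorings with at most one color. The weight is the signed number of colorings, and the last column is the integral of $U^{-h}R_A$. In diagram (b), the colorings that contain both lines 4 and 5 cancel.

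| | Colored lines | Weight | $L_A$ | Averaged $R_A$ | Integral |
|---|---|---|---|---|---|
| (a) | none | $1$ | 2 | $\frac{a+b}6+\frac{abc}{6U}$ | $\frac1{12e^2}+\frac1{18e}$ |
| (a) | one of 1, 2, 3, 4 | $-4$ | 1 | $\frac{a+b}2-\frac{b^2}{3(b+c)}$ | $\frac1{6e^2}+\frac1{8e}$ |
| (a) | 5 | $-1$ | 1 | $\frac{a+b}6+\frac{ab}{6(a+b)}$ | $\frac1{12e^2}+\frac1{12e}$ |
| (a) | two or three lines at $F$, or at $F'$ | $4$ | 0 | $\frac{a+b}2$ | $\frac1{4e^2}+\frac1{8e}$ |
| (a) | {1,4} or {2,3} | $2$ | 0 | $\frac{a+b}2+c$ | $\frac1{4e^2}+\frac3{8e}$ |
| (b) | none | $1$ | 2 | $\frac c3-\frac{c^2(a+b)}{6U}$ | $-\frac1{72e^2}-\frac5{432e}$ |
| (b) | 4 or 5 | $-2$ | 1 | $\frac c3-\frac{c^2}{6(b+c)}$ | $-\frac1{48e}$ |
| (b) | 2, 3 or both | $-1$ | 1 | $\frac c3$ | $-\frac1{24e^2}-\frac1{48e}$ |
| (b) | 1 | $-1$ | 1 | $\frac{2c}3+\frac{ab}{a+b}$ | $-\frac1{24e^2}-\frac5{144e}$ |
| (b) | 4 or 5, with 2, 3 or both | $2$ | 0 | $\frac c3$ | $-\frac1{24e^2}-\frac1{48e}$ |
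| (b) | {1,4} or {1,5} | $2$ | 0 | $\frac{2c}3+b$ | $\frac1{24e^2}+\frac1{48e}$ |

Let $D_k$ be half the weighted sum of the integrals in the rows with $L_A=k$. Let $\bar D_k$ be the same sum with each integral replaced by the uncolored entry of its diagram. Then

$$
D_2=\frac5{144e^2}+\frac{19}{864e},\qquad D_1=-\frac1{3e^2}-\frac{35}{144e},\qquad D_0=\frac3{4e^2}+\frac5{8e},
$$

$$
\bar D_1=-\frac{13}{72e^2}-\frac{25}{216e},\qquad\bar D_0=\frac2{9e^2}+\frac{31}{216e}.\tag{A5}
$$

### 3. Colorings with two colors

The skeleton is now a forest, with a unique path from $E$ to $E'$. The set $S$ closes a loop of total resistance $U_S$. Let $p_S$ be the resistance of the part of this loop that lies on the path. The loop current is $p_S/U_S$, so

$$
\delta_S=\frac{p_S^2}{U_S},\qquad\Xi=\frac{o\,p_Sp_{S'}}{U_SU_{S'}}.\tag{A6}
$$

Here $o$ is the resistance shared by the two loops. It is counted as negative when the loops, each oriented along the path, traverse the shared part in opposite senses. Both quantities are integrated with the weight $(U_SU_{S'})^{-h}$.

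All the integrals are of the form (A4). Those without a subdivergence equal $B(p,H-p)B(q,H'-q)/2e$, with the beta functions evaluated at $e=0$. The remaining ones are

$$
T^{h+1,h}_{421}=\frac1{4e^2}-\frac1{12e},\qquad T^{h+1,h}_{412}=\frac1{4e^2}-\frac1{3e},\qquad T^{h+1,h}_{511}=-\frac1{e^2}+\frac5{6e},
$$

$$
T^{h,h+1}_{313}=\frac1{6e^2}-\frac7{36e},\qquad T^{h+1,h+1}_{413}=\frac1{6e^2}-\frac1{4e}.
$$

**Table II.** Colorings with two colors that survive the thermodynamic limit. One representative of each class is shown. The weight in the fifth row is $4-2$, the negative term coming from $S=\{2,3\}$.

| | $S;\,S'$ | Weight | $U_S;\ U_{S'}$ | $p_S;\ p_{S'}$ | $o$ | $\int(\delta_S+\delta_{S'})$ | $\int\Xi$ |
|---|---|---|---|---|---|---|---|
| (a) | 1; 3 | 2 | $a+c;\ b+c$ | $s_2;\ s_4$ | $-c$ | $\frac1{6e^2}-\frac1{18e}$ | $-\frac1{72e}$ |
| (a) | 1; 5 | 4 | $a+b;\ b+c$ | $s_2+s_4;\ s_4$ | $b$ | $\frac1{12e^2}-\frac1{36e}$ | $\frac5{216e}$ |
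| (a) | 1; 4 | 2 | $a+c;\ b+c$ | $s_2+c;\ s_3+c$ | $c$ | $\frac1{6e^2}+\frac7{36e}$ | $\frac1{18e}$ |
| (b) | 1; 4 | 2 | $b+c;\ a+b$ | $s_2+s_3+b;\ b$ | $b$ | $-\frac5{72e}$ | $\frac1{18e^2}-\frac1{18e}$ |
| (b) | 2; 4 | 2 | $b+c;\ a+b$ | $s_1;\ 0$ | $b$ | $-\frac1{12e^2}+\frac5{72e}$ | $0$ |
| (b) | 4; 5 | 1 | $a+c;\ b+c$ | $s_1;\ s_1$ | $c$ | $\frac1{72e}$ | $\frac1{216e}$ |

As an example, in the third row $(s_2+c)^2$ averages to $a^2/3+ac+c^2$. The first integral in that row is therefore $2(T_{421}/3+T_{322}+T_{223})$, with $(H,H')=(h+1,h)$.

Half the weighted sums of the last two columns are

$$
X=\frac5{12e^2}+\frac{13}{144e},\qquad X'=\frac1{18e^2}+\frac5{144e}.\tag{A7}
$$

Finally, the color sums of Sec. IV B give

$$
A_K^{(2)}=u^2(D_0+D_1+D_2)-uv\,(D_1-\bar D_1)-v^2(D_0-\bar D_0)+v(v-u)X,\tag{A8}
$$

which is Eq. (4.8).
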